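\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{convention}[proposition]{Convention}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\Gin}{Gin}
\DeclareMathOperator{\init}{in}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\rlex}{\mathrm{rlex}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\ib}{\mathfrak{b}}
\newcommand{\ic}{\mathfrak{c}}
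\newcommand{\fb}{\boldsymbol{f}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Connectedness of cohomological strata of the Hilbert scheme by elementary distractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
S.~Fumasoli proved that, in characteristic zero, certain subspaces of the Hilbert scheme of $\PP^n$ given by lower bounds on cohomology are connected. We give a short proof based on a single operation on Borel-fixed ideals, which replaces one factor $X_i$ of a monomial by $X_i+X_l$. The proof works over every field. It also allows simultaneous bounds for the ideal sheaf and the structure sheaf, and so covers the case that Fumasoli left open.
\end{abstract}

\section{Introduction}

Fix a field $K$, an integer $n\geq1$ and a polynomial $p\in\Q[t]$. A point $x$ of the Hilbert scheme $\Hilb^p_K$ is a closed subscheme of $\PP^n_{\kappa(x)}$ with Hilbert polynomial $p$. We write $\mathcal J^{(x)}$ for its ideal sheaf and $\mathcal F^{(x)}$ for its structure sheaf. By a theorem of R.~Hartshorne \cite{H1966}, $\Hilb^p_K$ is connected. One may ask whether it stays connected when conditions are imposed on the functions
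$$h^i_x(j):=\dim_{\kappa(x)}H^i\bigl(\mathcal F^{(x)}(j)\bigr),\qquad
\bar h^i_x(j):=\dim_{\kappa(x)}H^i\bigl(\mathcal J^{(x)}(j)\bigr),$$
where $i\in\N$ and $j\in\Z$. Functions are compared pointwise, and the empty space counts as connected.

The first results concern the Hilbert function $\bar h^0_x$. For $f:\Z\to\N$ put
$$H_{\geq f}:=\{x\mid\bar h^0_x\geq f\},\qquad H_f:=\{x\mid\bar h^0_x=f\}.$$
Connectedness of $H_{\geq f}$ in characteristic zero is due to G.~Gotzmann \cite{Go}, and that of $H_f$ over infinite fields to K.~Pardue \cite{P}. Later D.~Mall \cite{M} and I.~Peeva and M.~Stillman \cite{PS} obtained connectedness results in characteristic zero from explicit chains of binomial ideals.

Higher cohomology was treated by S.~Fumasoli \cite{F,F2}. For a sequence $\fb=(f_i)_{i\in\N}$ of functions $\Z\to\N$ put
$$H^{\geq\fb}:=\{x\mid h^i_x\geq f_i\ \forall\,i\geq0\},\qquad
\bar H^{\geq\fb}:=\{x\mid\bar h^i_x\geq f_i\ \forall\,i\geq1\}.$$
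The main theorem of \cite{F} says that in characteristic zero the spaces
\begin{equation}\label{four}
H_f\cap H^{\geq\fb},\qquad\bar H^{\geq\fb},\qquad H_f\cap\bar H^{\geq\fb},\qquad H_{\geq f}\cap\bar H^{\geq\fb}
\end{equation}
are connected. Its proof goes through the details of Mall's algorithm, shows that the resulting binomial ideals are sequentially Cohen-Macaulay, determines their generic initial ideals, and applies a theorem of J.~Herzog and E.~Sbarra \cite{HS}.

The purpose of this note is a short proof that needs none of these steps. Given two sequences $(f_i)$, $(\bar f_i)$ of functions $\Z\to\N$ and a further function $f$, set
\begin{equation}\label{W}
W:=\{x\in\Hilb^p_K\mid h^i_x\geq f_i\text{ and }\bar h^i_x\geq\bar f_i\ \forall\,i\geq0\},\qquad W_f:=W\cap H_f.
\end{equation}
Theorem~\ref{main} states that \emph{$W$ and $W_f$ are connected over every field.} Each space in \eqref{four} is of one of these two forms: take the unused bounds to be zero, and take $\bar f_0=f$ for the last space.

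\medskip
\emph{Sketch of the proof:}
Changes of coordinates and Gr\"obner degenerations do not leave $W$. They lead from any point to a Borel-fixed ideal $\ib$. To get further we use a linear map $\phi$ of the polynomial ring which replaces one factor $X_i$ of a monomial by $X_i+X_l$. Then $\phi(\ib)$ is an ideal that degenerates to $\ib$, and it has two properties.

First, $\phi(\ib)$ and $\ib$ have the same cohomology, because $\phi$ becomes an isomorphism of modules once we forget the action of $X_0,\dots,X_i$ in turn (Proposition~\ref{cohomology}). Second, if $\ib$ is not a lex ideal, then it contains a monomial but not its lexicographic predecessor. These two monomials tell us how to choose $\phi$ so that the generic initial ideal of $\phi(\ib)$ is closer to the lex ideal (Proposition~\ref{exchange}). Repeating this step, we reach the lex ideal inside $W$. For $W_f$ we do the same with one variable less and take cones.

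\medskip
\emph{Sources of the method:}
Distractions go back to Hartshorne \cite{H1966}, and $\phi$ is a very special distraction in the sense of \cite{BCR}. Distractions in one variable are also used in \cite{CK}. The plan of alternating distractions with initial ideals until the lex ideal appears is Pardue's \cite{P}, and Sbarra \cite{S} adapted it to local cohomology. This is the closest earlier work. In particular, Proposition~\ref{cohomology} is known: for arbitrary distractions of monomial ideals, the essential inequality is deduced in \cite[Prop.~1.5]{CS} from Sbarra's results. That lexicographic neighbours differ in at most three variables is a familiar point in the theory of compression \cite{Me}.

One could assemble a proof of Theorem~\ref{main} from the results of Pardue and Sbarra. The work would then lie in Pardue's analysis of generic specializations of a polarization, and in Sbarra's computation of the local cohomology of a polarization. Our contribution is to replace these by the two direct arguments of Sections~\ref{sec cohomology} and~\ref{sec exchange}, which use no polarization. We quote only the textbook facts stated in Sections~\ref{prelim} and~\ref{sec hilb}.

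\section{Preliminaries}\label{prelim}

We fix notation and recall what is needed about initial ideals and local cohomology.

\subsection{Notations and definitions}

\begin{convention}
Except in Theorem~\ref{main}, the field $K$ is algebraically closed, of any characteristic. Let $S:=K[X_0,\dots,X_n]$; in this section and the next, $n=0$ is allowed. All ideals are homogeneous. Monomials are compared in the homogeneous lexicographic order with $X_0>\dots>X_n$, and $\init$ without an index refers to this order.

An ideal is \emph{Borel-fixed} if it is stable under all $g\in\Gl(n+1,K)$ with $g(X_j)\in KX_0+\dots+KX_j$ for every $j$. Such an ideal is monomial.

For a finitely generated graded $S$-module $M$ we put $h_M(j):=\dim_KM_j$ and $h^i_M(j):=\dim_KH^i_{S_+}(M)_j$, where $S_+:=(X_0,\dots,X_n)$.
\end{convention}

\begin{definition}
For an ideal $\ia\subset S$, let $\ia^\lex$ be the ideal generated by the $h_\ia(d)$ largest monomials of degree $d$, for all $d\in\N$. It depends only on $h_\ia$. (Macaulay's theorem says that $h_{\ia^\lex}=h_\ia$. We do not assume this.)
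\end{definition}

\begin{remark}\label{projection}
Let $n\geq1$ and $R:=K[X_1,\dots,X_n]$. Suppose that an ideal $\ia\subset S$ contains a form in which a power of $X_0$ occurs as a term. Then $R_+$ and $S_+$ generate ideals with the same radical in $S/\ia$. By the Graded Independence Theorem \cite[13.1.6]{BS}, $H^i_{S_+}(S/\ia)\cong H^i_{R_+}(S/\ia)$ as graded vector spaces. So the functions $h^i_{S/\ia}$ depend only on the graded $R$-module $S/\ia$.
\end{remark}

\subsection{Generic initial ideals}

\begin{proposition}\label{standard}
Let $\ia\subset S$ be an ideal and $\tau$ a term order.

a) \cite[15.16, 15.17, 15.26]{E} The ideals $\ia$ and $\init_\tau\ia$ have the same Hilbert function. There is a flat family of graded quotients of $S$ over $\mathbb A^1_K$ with fibre $S/\ia$ at $1$ and $S/\init_\tau\ia$ at $0$, whose fibres at all points of $K^*$ arise from $S/\ia$ by changes of coordinates.

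b) \cite[15.18, 15.20]{E} There is a Borel-fixed ideal $\Gin\ia$ such that $\Gin\ia=\init g(\ia)$ for all $g$ in a non-empty open subset of $\Gl(n+1,K)$.

c) \cite[15.12]{E} For the reverse lexicographic order, $(\init_\rlex\ia):X_n=\init_\rlex(\ia:X_n)$.\hfill$\square$
\end{proposition}

\begin{notation}
For a monomial $m$ of degree $d$, let $\pi_m:S_d\to S_d$ be the linear map that deletes all terms smaller than $m$. For an ideal $\ia$ set
$$\nu_m(\ia):=\dim_K\pi_m(\ia_d).$$
Taking a basis of $\ia_d$ with distinct leading monomials, one sees that $\nu_m(\ia)$ is the number of monomials $v\geq m$ in $(\init\ia)_d$. In particular $\nu_m(\ia)=\nu_m(\init\ia)$.
\end{notation}

\begin{lemma}\label{rank}
We have $\nu_m(\Gin\ia)\geq\nu_m(g(\ia))$ for every $g\in\Gl(n+1,K)$.
\end{lemma}

\begin{proof}
The rank of $\pi_m\circ g$ on $\ia_d$ takes its maximum on a non-empty open subset of the irreducible variety $\Gl(n+1,K)$. This subset meets the open set of Proposition~\ref{standard}~b).
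\end{proof}

\section{Binomial ideals}

We now attach binomial ideals to a Borel-fixed ideal. We show that they have the same cohomology as that ideal, and that they lead towards the lex ideal.

\subsection{Elementary distractions}

\begin{definition}
Let $0\leq i<l\leq n$ and $k\in\N$. The \emph{elementary distraction} $\phi=\phi_{i,l,k}$ is the $K$-linear map $S\to S$ given on monomials by
$$\phi(v):=\begin{cases}(X_i+X_l)\,v/X_i,&\text{if $X_i^{k+1}$ divides $v$;}\\ v,&\text{otherwise.}\end{cases}$$
It preserves degrees and commutes with multiplication by $X_j$ for $j\neq i$. It also preserves leading terms, so it is bijective.
\end{definition}

\begin{lemma}[cf.\ {\cite[2.10]{BCR}}]\label{ideal}
If $\ib\subset S$ is a monomial ideal, then $\phi(\ib)$ is an ideal and $\init\phi(\ib)=\ib$.
\end{lemma}

\begin{proof}
Let $v\in\ib$ be a monomial. If the exponent of $X_i$ in $v$ is $k$, then $X_i\phi(v)=\phi(X_iv)-\phi(X_lv)$. Otherwise $X_i\phi(v)=\phi(X_iv)$. So $\phi(\ib)$ is stable under $X_i$, as it is under the other variables. The second claim holds because $\phi$ preserves leading terms.
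\end{proof}

\subsection{The local cohomology of a binomial ideal}\label{sec cohomology}

\begin{proposition}\label{cohomology}
Let $\ib\subset S$ be Borel-fixed and $\phi=\phi_{i,l,k}$. Then $h^q_{S/\phi(\ib)}=h^q_{S/\ib}$ for all $q\in\N$.
\end{proposition}

\begin{proof}
We use induction on $i$, for all $n$ at once. We may assume that $\ib$ contains a monomial, say of degree $N$. The substitution $X_j\mapsto X_j+X_0$ $(j\geq1)$ turns it into an element of $\ib$ with the term $X_0^N$. Hence $X_0^N\in\ib$ and $\phi(X_0^N)\in\phi(\ib)$. By Remark~\ref{projection} we may compute both local cohomologies over $R:=K[X_1,\dots,X_n]$.

If $i=0$, then $\phi$ is $R$-linear and induces an isomorphism $S/\ib\cong S/\phi(\ib)$ of graded $R$-modules.

If $i>0$, write $\ib=\bigoplus_{e\geq0}X_0^e\,\ib^{(e)}$ with $\ib^{(e)}:=\{F\in R\mid X_0^eF\in\ib\}$. The $\ib^{(e)}$ are Borel-fixed ideals of $R$, equal to $R$ for $e\geq N$. Since $\phi$ commutes with $X_0$ and maps $R$ to itself, there are isomorphisms of graded $R$-modules
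$$S/\ib\cong\bigoplus_{e<N}\bigl(R/\ib^{(e)}\bigr)(-e),\qquad
S/\phi(\ib)\cong\bigoplus_{e<N}\bigl(R/\phi(\ib^{(e)})\bigr)(-e).$$
After renumbering the variables, $\phi|_R$ is an elementary distraction with first index $i-1$. So the induction hypothesis applies to each summand.
\end{proof}

\subsection{The generic initial ideal of a binomial ideal}\label{sec exchange}

\begin{proposition}\label{exchange}
Let $\ib\subset S$ be a monomial ideal. Let $m>u$ be consecutive monomials of degree $d$ with $m\notin\ib$ and $u\in\ib$. Then there is an elementary distraction $\phi$ with $\nu_m(\Gin\phi(\ib))>\nu_m(\ib)$.
\end{proposition}

\begin{proof}
Since $m\neq X_n^d$, there is a largest $i<n$ such that $X_i$ divides $m$. Put $X:=X_i$, $Y:=X_{i+1}$ and $Z:=X_n$; possibly $Y=Z$. As $u$ is the successor of $m$, we have
$$m=wXZ^a,\qquad u=wY^{a+1}$$
for some $a\in\N$ and some monomial $w$ in $X_0,\dots,X_i$. Let $k$ be the exponent of $X$ in $w$ and let $\phi:=\phi_{i,n,k}$. Let $g$ be the change of coordinates $Y\mapsto Y-X$ that fixes the other variables.

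Let $E\subset\ib_d$ be spanned by $u$ and the monomials of $\ib_d$ larger than $m$. Then $\dim_KE=\nu_m(\ib)+1$. By Lemma~\ref{rank} it suffices to show that $\pi_m\circ g\circ\phi$ is injective on $E$.

Grade $S$ by the exponent vector of $X_0,\dots,X_{i-1}$. The space $E$ is graded and all three maps respect the grading, so we may treat the components of $E$ separately. If a non-zero component does not contain $u$, then its exponent vector is lexicographically larger than that of $m$. On the corresponding part of $S_d$ the map $\pi_m$ is the identity, and there is nothing to prove.

An element of the remaining component has the form $w(XG+cY^{a+1})$, where $c\in K$ and $G\in K[X_i,\dots,X_n]_a$ has no term $Z^a$. Its image under $g\circ\phi$ is $wF$ with
$$F:=g\bigl((X+Z)G+cY^{a+1}\bigr).$$
Assume that $\pi_m(wF)=0$. Every monomial of $wX\cdot K[X_i,\dots,X_n]_a$ is at least $m$, so \emph{$F$ does not involve $X$}. Since $g\circ\phi$ is bijective, it remains to deduce that $F=0$.

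\emph{Case 1: $Y\neq Z$.} Then $F=(X+Z)\,g(G)+c(Y-X)^{a+1}$. Like $G$, the form $g(G)$ has no term $Z^a$, so $F$ has no term $Z^{a+1}$. Substituting $-Z$ for $X$ does not change $F$, and gives $F=c(Y+Z)^{a+1}$. Hence $c=0$ and $F=0$.

\emph{Case 2: $Y=Z$.} Then $F=Z\,g(G)+c(Z-X)^{a+1}$ is a scalar multiple of $Z^{a+1}$. Putting $Z=0$ gives $c=0$. Now $X$ divides $G$, hence also $g(G)$ and $F$. So $F=0$.
\end{proof}

\begin{example}
For $\ib=(X^2,XY,Y^2)\subset K[X,Y,Z]$ we have $m=XZ$, $u=Y^2$ and $\phi(\ib)=(X^2+XZ,\,XY+YZ,\,Y^2)$. The ideal $g(\phi(\ib))$ contains $X^2+XZ$, $XY+YZ$ and $XZ-Y^2-2YZ$. So among the leading monomials of degree two, $XZ$ has taken the place of $Y^2$.
\end{example}

\subsection{Sequences of Gr\"obner deformations}

\begin{proposition}\label{sequence}
For every ideal $\ia\subset S$ there are Borel-fixed ideals $\ib_0,\dots,\ib_s$ and elementary distractions $\phi_1,\dots,\phi_s$ such that
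$$\ib_0=\Gin\ia,\qquad\ib_j=\Gin\phi_j(\ib_{j-1})\quad(1\leq j\leq s),\qquad\ib_s=\ia^\lex.$$
\end{proposition}

\begin{proof}
Choose $D$ such that $\ia^\lex$ is generated in degrees at most $D$. Let $\nu:=\sum_v\nu_v$, where $v$ runs over the monomials of degree at most $D$. This is a bounded function on the set of ideals.

Let $\ib$ be Borel-fixed with $h_\ib=h_\ia$. Suppose first that $\ib_d$ is spanned by the $h_\ia(d)$ largest monomials of degree $d$ for every $d\leq D$. Then $\ib\supset\ia^\lex$. Since $h_{\ia^\lex}\geq h_\ia$ by definition, $\ib=\ia^\lex$.

Otherwise there are consecutive monomials $m>u$ of some degree $d\leq D$ with $m\notin\ib$ and $u\in\ib$. Take $\phi$ as in Proposition~\ref{exchange}. The ideal $\ib':=\Gin\phi(\ib)$ is Borel-fixed and $h_{\ib'}=h_\ia$. By Lemmas~\ref{rank} and~\ref{ideal},
$$\nu_v(\ib')\geq\nu_v(\phi(\ib))=\nu_v(\ib)$$
for every monomial $v$, and the inequality is strict for $v=m$. So $\nu(\ib')>\nu(\ib)$. Starting from $\Gin\ia$, this second case can therefore occur only finitely often.
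\end{proof}

\section{Hilbert function strata}

It remains to follow the sequence of Proposition~\ref{sequence} on the Hilbert scheme. From now on $n\geq1$, and $V$ is one of the spaces $W$, $W_f$ of \eqref{W}.

\subsection{Cohomological Hilbert functions}\label{sec hilb}

The universal quotient sheaf and its kernel are flat over $\Hilb^p_K$. So the numbers $h^i_x(j)$ and $\bar h^i_x(j)$ are upper semicontinuous in $x$ \cite[III.12.8]{H}, and \emph{$W$ is closed}. By flat base change \cite[III.9.3]{H} these numbers do not change under field extensions.

\begin{remark}\label{Serre}
Let $\ia\subset S$ be an ideal such that $M:=S/\ia$ has Hilbert polynomial $p$. It defines a $K$-point $x=[\ia]$ of $\Hilb^p_K$, and every $K$-point arises in this way. The Serre-Grothendieck Correspondence \cite[20.4.4]{BS} and the sequence $0\to\ia\to S\to M\to0$ give
\begin{align*}
h^0_x&=h_M-h^0_M+h^1_M,& h^i_x&=h^{i+1}_M\quad(i\geq1),\\
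\bar h^0_x&=h_{\ia^\sat}=h_\ia+h^0_M,& \bar h^i_x&=h^i_M\quad(1\leq i<n),\\
\bar h^n_x&=h^n_M+h^{n+1}_S-h^{n+1}_M,& \bar h^i_x&=0\quad(i>n).
\end{align*}
In particular, $h_M$ and the functions $h^q_M$ determine whether $[\ia]$ lies in $V$.
\end{remark}

\subsection{Connectedness by Gr\"obner deformations}

We write $x\sim y$ if $x$ and $y$ belong to $V$ and lie in the same connected component of $V$.

\begin{lemma}\label{moves}
Let $[\ia]\in V$.

a) For every $g\in\Gl(n+1,K)$ we have $[\ia]\sim[g(\ia)]$.

b) For every term order $\tau$ we have $[\init_\tau\ia]\in W$. If $[\init_\tau\ia]\in V$, then $[\ia]\sim[\init_\tau\ia]$.
\end{lemma}

\begin{proof}
a) The orbit of $[\ia]$ is connected, and changes of coordinates preserve all $h^i_x$ and $\bar h^i_x$.

b) Proposition~\ref{standard}~a) yields a morphism $\gamma:\mathbb A^1_K\to\Hilb^p_K$ with $\gamma(1)=[\ia]$ and $\gamma(0)=[\init_\tau\ia]$. By a) we have $\gamma(K^*)\subset V\subset W$. Since $W$ is closed, $\gamma(0)\in W$. If $\gamma(0)\in V$, then $\gamma(K)$ is a connected subset of $V$.
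\end{proof}

\begin{proposition}\label{to lex}
Put $S':=S$ if $V=W$, and $S':=K[X_0,\dots,X_{n-1}]$ if $V=W_f$. Let $\ia\subset S'$ be an ideal with $[\ia S]\in V$. Then $[\ia S]\sim[\ia^\lex S]$, where $\ia^\lex$ is formed in $S'$.
\end{proposition}

\begin{proof}
The extension of ideals from $S'$ to $S$ commutes with taking initial ideals, and with the changes of coordinates and elementary distractions of $S'$. It also preserves Borel-fixedness. By Proposition~\ref{sequence}, applied to $S'$, it suffices to prove the following for every ideal $\ic\subset S'$ with $[\ic S]\in V$:
\begin{enumerate}
\item[(i)] $[\ic S]\sim[(\Gin\ic)S]$;
\item[(ii)] $[\ic S]\sim[\phi(\ic)S]$ if $\ic$ is Borel-fixed and $\phi$ is an elementary distraction of $S'$.
\end{enumerate}

For $V=W$, claim (i) is immediate from Lemma~\ref{moves}. For $V=W_f$ we must also check that $[(\Gin\ic)S]\in H_f$. The ideals $\ic S$ and $(\Gin\ic)S$ have the same Hilbert function, and both are saturated because $X_n$ is a non-zerodivisor modulo each. So both have Hilbert function $f$.

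For (ii), note that $\init(\phi(\ic)S)=\ic S$ by Lemma~\ref{ideal}. In particular the two ideals have the same Hilbert function. Proposition~\ref{cohomology} and Remark~\ref{Serre} now give $[\phi(\ic)S]\in V$, and Lemma~\ref{moves}~b) applies to $\phi(\ic)S$.
\end{proof}

\subsection{Connected subspaces of the Hilbert scheme}

\begin{theorem}\label{main}
Let $K$ be any field, $p\in\Q[t]$, and let $f$ and $f_i$, $\bar f_i$ $(i\in\N)$ be functions $\Z\to\N$. Then the subspaces $W$ and $W_f$ of $\Hilb^p_K$ are connected. In particular, the four spaces \eqref{four} are connected.
\end{theorem}

\begin{proof}
Let $x,y\in V$. Choose an algebraically closed extension $K'$ of $K$ into which $\kappa(x)$ and $\kappa(y)$ embed over $K$. Then $x$ and $y$ are images of $K'$-points under the continuous map $\Hilb^p_{K'}\to\Hilb^p_K$. The preimage of $V$ under this map is the space defined over $K'$ by the same conditions. So we may assume that $K$ is algebraically closed and that $x=[\ia]$, $y=[\ia']$ with saturated ideals $\ia,\ia'\subset S$. We must show that $x\sim y$.

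Let $V=W$. For large $d$ the truncations $\ia_{\geq d}$ and $\ia'_{\geq d}$ have the same Hilbert function, hence the same lex ideal $\mathfrak l$. They still define the points $x$ and $y$. By Proposition~\ref{to lex}, $x\sim[\mathfrak l]\sim y$.

Let $V=W_f$, so that $h_\ia=f$. Since $\ia$ is saturated, some linear form is a non-zerodivisor on $S/\ia$. By Lemma~\ref{moves}~a) we may assume that it is $X_n$. By Proposition~\ref{standard}~c), $\init_\rlex\ia=\ic S$ for an ideal $\ic$ of $K[X_0,\dots,X_{n-1}]$. The ideal $\ic S$ is saturated and has Hilbert function $f$. Lemma~\ref{moves}~b) and Proposition~\ref{to lex} therefore give
$$x\sim[\ic S]\sim[\ic^\lex S].$$
Since $h_\ic(j)=f(j)-f(j-1)$, the last point depends only on $f$. The same argument joins $y$ to it.
\end{proof}

\begin{remark}
The thesis \cite{F} ends by asking whether $H_{\geq f}\cap H^{\geq\fb}$ is connected. This is the space $W$ with $\bar f_0=f$ and $\bar f_i=0$ for $i\geq1$, so the answer is yes. The obstacle in \cite{F} was to control $h^0_x$ when the Hilbert function changes. Here each step either preserves all cohomology or is a specialization, so $h^0_x$ needs no separate treatment.
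\end{remark}

\end{document}
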